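\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tnu}{\tilde\nu}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds for doubling measures that charge curves]{Doubling measures on $\R^d$ charge rectifiable curves up to sharp logarithmic thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the moduli of continuity for which a doubling measure on $\R^d$ can charge a rectifiable graph, and the gauges $h$ for which a rectifiable doubling measure can satisfy $\nu(B(x,r))\le h(r)$. For $2\le m<d$, we also give a sharp density condition that implies $m$-rectifiability, and show that positive lower density does not.
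\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and write $B(x,r)$ for the closed ball in $\R^d$. We call a Borel measure $\nu$ \emph{doubling} when, for some constant $C_\nu$,
$$
0<\nu(B(x,2r))\le C_\nu\,\nu(B(x,r))<\infty\qquad(x\in\R^d,\ r>0).
$$
Given an integer $1\le m<d$, we say that $\nu$ is \emph{$m$-rectifiable} if it is carried by countably many Lipschitz images of $[0,1]^m$, and \emph{purely $m$-unrectifiable} if it charges no such image. A \emph{gauge} is a continuous, strictly increasing function $h$ on $[0,\infty)$ with $h(0)=0$, and $\cH^h$ is the associated Hausdorff measure. A \emph{modulus} is a concave gauge $\omega$. A function $f$ \emph{has modulus} $\omega$ if $|f(s)-f(t)|\le\omega(|s-t|)$ on its domain.

Garnett, Killip, and Schul \cite{GKS} discovered that a doubling measure can charge a rectifiable curve. We find exactly how regular the curve can be as a graph, and exactly how diffuse the measure can be. We begin with the curve.

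\begin{theorem}\label{T:graph}
Let $\omega$ be a modulus, and consider the condition
\begin{equation}\label{E:modulus}
\omega(t)\ge t\log^{\eps}(1/t)\quad\text{for some $\eps>0$ and all sufficiently small $t>0$.}
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{E:modulus} holds, there are a doubling measure $\nu$ on $\R^d$ and an absolutely continuous $f:[0,1]\to\R^{d-1}$ with modulus $\omega$ whose graph $\Gamma$, a rectifiable arc, satisfies $\nu(\Gamma)>0$.
\item[(b)] If \eqref{E:modulus} fails and $1\le m<d$, then every doubling measure on $\R^d$ vanishes on the graph of every function with modulus $\omega$ from a subset of $\R^m$ to $\R^{d-m}$.
\end{enumerate}
\end{theorem}

Ojala and Rajala \cite{OR} showed that the graph of a continuous function can be charged, and asked about H\"older graphs. The best earlier result we know is that of Rossi and Shmerkin \cite{RS}, who reached every H\"older exponent less than one. On the other side, Lipschitz graphs are never charged, and DiMarco \cite{D} extended this to the Zygmund class. Ojala and Rajala also proposed relating the modulus to the doubling constant; we do so in Remark~\ref{R:constant}.

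Our second result concerns the measure.

\begin{theorem}\label{T:gauge}
Let $1\le m<d$ and let $h$ be a gauge. The following are equivalent.
\begin{enumerate}
\item[(a)] Some doubling measure $\nu\ll\cH^h$ on $\R^d$ charges a Lipschitz image of $[0,1]^m$.
\item[(b)] Some $m$-rectifiable doubling measure on $\R^d$ satisfies $\nu(B(x,r))\le h(r)$ for all $x\in\R^d$ and $0<r\le1$.
\item[(c)] There is $0<p<1$ such that $\displaystyle\int_0^1\Bigl(\frac{r^m}{h(r)}\Bigr)^p\frac{dr}r<\infty$.
\end{enumerate}
\end{theorem}

Thus a doubling measure with $\nu(B(x,r))\le r\log^{1+\eps}(1/r)$ for small $r$ can be carried by rectifiable curves. One with $\nu(B(x,r))\le r\log(1/r)(\log\log(1/r))^{100}$ charges none, even though the integral in (c) converges at $p=1$.

The measure in \cite{GKS} has small dimension. Badger and Schul \cite{BS3} constructed $m$-rectifiable doubling measures of dimension arbitrarily close to $m$, and Badger \cite{B} recently proved their conjecture that dimension $m$ is attained. Those papers treat Ahlfors regular metric spaces. In $\R^d$, Theorem~\ref{T:gauge} refines the endpoint dimension to a necessary and sufficient condition on the gauge. We use different measures for Theorems~\ref{T:graph} and~\ref{T:gauge}, and do not claim that one measure approaches both thresholds.

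It remains to ask when a given doubling measure is rectifiable. Azzam and Mourgoglou \cite{AM} proved that a doubling measure with connected support is $1$-rectifiable precisely when $\liminf_{r\to0}\nu(B(x,r))/r>0$ almost everywhere. To describe what happens for larger $m$, put
$$
I_p(\nu,x)=\int_0^1\Bigl(\frac{r^m}{\nu(B(x,r))}\Bigr)^p\frac{dr}r .
$$

\begin{theorem}\label{T:density}
Let $1\le m<d$.
\begin{enumerate}
\item[(a)] If $\nu$ is doubling on $\R^d$, its restriction to $\{x:I_{1/m}(\nu,x)<\infty\}$ is $m$-rectifiable.
\item[(b)] Let $m\ge2$ and $p>1/m$. There is a purely $m$-unrectifiable doubling measure $\tnu$ on $\R^d$ such that, $\tnu$-almost everywhere, $I_p(\tnu,x)<\infty$ and $\tnu(B(x,r))/r^m\to\infty$ as $r\to0$. Moreover, there are an $m$-rectifiable doubling measure $\nu$ and a Borel injection $T$, defined on a set $X$ of full $\nu$-measure, such that $T_*\nu=\tnu$ and
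\begin{equation}\label{E:same}
C^{-1}\nu(B(x,r))\le\tnu(B(Tx,r))\le C\nu(B(x,r))\qquad(x\in X,\ r>0).
\end{equation}
\end{enumerate}
\end{theorem}

So the exponent $1/m$ is sharp, and the analogue of the Azzam--Mourgoglou theorem is false for every $2\le m<d$. A pointwise characterization of $m$-rectifiable measures is an open problem (see \cite{B}), which we do not solve. By \eqref{E:same}, it cannot depend only on the order of magnitude of $\nu(B(x,r))$, even for doubling measures.

For $m=1$, part (a) is contained in \cite{BS2}. For $m\ge2$, its conclusion was known where the upper local dimension is strictly less than $m$, for any Radon measure; see \cite{BK} and \cite[Corollary~1.2]{B}. Part (a) applies at the critical dimension as well, for example where $\nu(B(x,r))\ge r^m\log^{m+\eps}(1/r)$ for small $r$.

\subsection*{Acknowledgements}
Several ideas below come from earlier work. Generic projections were used to produce H\"older graphs in \cite{HK}, and applied to the measure of \cite{GKS} in \cite{RS}. Embeddings with logarithmic losses appear in \cite{OlR}. Our addition is that one finite list of difference vectors serves exponentially many scales, which makes the power of the logarithm arbitrarily small. Theorem~\ref{T:graph}(b) is a porosity argument of the kind in \cite{W1}. The device of fixing the weights of boundary cubes to ensure doubling is taken from \cite{W2,GKS,BS3}.

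Sums of $m$-th roots occur in the square packing theorem of \cite{BS3}, which uses the largest branching number in each generation of a tree. Theorem~\ref{T:density}(a) is a pointwise counterpart, obtained by the familiar method of cutting a box across its longest side. The closest precedent for Theorem~\ref{T:density}(b) is an $\cH^2$-null Cantor set of dimension two in $\R^3$ that lies in no Lipschitz image of $\R^2$. It is described in \cite[\S1]{BS3}, where the proof is attributed to Alberti and Cs\"ornyei.

\section{Proofs}

\subsection{Cubes and Digits}
Given an integer base $b\ge2$, the cubes of \emph{generation} $n\ge0$ are the sets $Q=b^{-n}(z+[0,1)^d)$ with $z\in\Z^d$. We write $\ell(Q)=b^{-n}$, call the cubes of generation $0$ \emph{unit cubes}, and let $Q_n(x)$ be the cube of generation $n$ containing $x$. The children of a cube are labelled by the \emph{digits} $a\in\{0,\dots,b-1\}^d$, so that
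$$
x=\lfloor x\rfloor+\sum_{j\ge1}a_j(x)b^{-j},
$$
where $a_j(x)$ is the label of $Q_j(x)$ and the integer part is taken in each coordinate. A digit, or the corresponding child, is \emph{outer} if one of its coordinates is $0$ or $b-1$. Otherwise it is \emph{inner}. The letters $c,C$ denote positive constants that do not depend on the point or the scale.

If $\nu$ is doubling, there is $\kappa=\kappa(C_\nu,b,d)\in(0,1)$ such that
\begin{equation}\label{E:kappa}
\nu(Q')\ge\kappa\,\nu(Q)\quad\text{whenever $Q'$ is a child of $Q$.}
\end{equation}
Also, $\nu(B(x,r))$ is comparable to $\nu(Q_n(x))$ for $b^{-n-1}\le r\le b^{-n}$. Writing
$$
\theta(Q)=\frac{\ell(Q)^m}{\nu(Q)}\quad\text{and}\quad\theta_n(x)=\theta(Q_n(x)),
$$
we therefore have, in any base,
\begin{equation}\label{E:sum}
I_p(\nu,x)<\infty\iff\sum_{n\ge0}\theta_n(x)^p<\infty.
\end{equation}

\begin{lemma}\label{L:doubling}
Let $b\ge3$ and $\delta>0$. Give each unit cube mass $1$, and divide the mass of every cube among its children so that each child receives a proportion at least $\delta$, and each outer child exactly $\delta$. Then these masses define a doubling measure.
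\end{lemma}

\begin{proof}
In each unit cube, the proportions define a random sequence of digits. Almost surely it contains infinitely many inner digits, so it is the digit sequence of a point. The distribution of that point has the prescribed masses.

Let $Q\ne Q'$ be cubes of one generation with a common face, and consider the first generation in which their ancestors differ. Those ancestors are siblings or unit cubes, so the ratio of their masses is at most $1/\delta$. All later digits of $Q$ and $Q'$ are outer, because the common face lies on the boundary of every later ancestor. Hence the masses of $Q$ and $Q'$ also have ratio at most $1/\delta$.

For $r\le\sqrt d$, the ball $B(x,r)$ contains a cube of side comparable to $r$. The ball $B(x,2r)$ is covered by boundedly many cubes of that generation, each joined to the first by a bounded chain of cubes with common faces. This gives doubling at small scales. For $r>\sqrt d$, the mass of $B(x,r)$ is comparable to $r^d$.
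\end{proof}

\subsection{The Graph}\label{S:graph}
Here we prove Theorem~\ref{T:graph}(a). Take $b=3$ and let $\nu$ be the measure of \cite[\S2.1]{GKS}. It gives each unit cube mass $1$, and on each unit cube all coordinates of all digits are independent, taking the values $0,1,2$ with probabilities $\delta,1-2\delta,\delta$. It is shown there that $\nu$ is doubling for $0<\delta\le\frac13$.

Call a word of $k$ digits \emph{quiet} if at most $\eta k$ of them differ from $(1,\dots,1)$. For $0<\eta<\frac12$, the number of quiet words is at most
$$
3^{d\eta k}\sum_{j\le\eta k}\binom kj\le\bigl[3^{d\eta}\eta^{-\eta}(1-\eta)^{\eta-1}\bigr]^k.
$$
Fix $\eta=\eta(d)$ so that this is at most $3^{k/8}$ for every $k$. With $\eps$ as in \eqref{E:modulus}, put $\Lambda=\lceil1/\eps\rceil$ and define $\delta$ by
\begin{equation}\label{E:delta}
2(2d\delta)^\eta=3^{-\Lambda-1}.
\end{equation}

\begin{definition}
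Fix an integer $k_0\ge1$. Let $E$ be the set of $x\in[0,1)^d$ for which the word $a_{n+1}(x),\dots,a_{n+k}(x)$ is quiet whenever $k\ge k_0$ and $0\le n<3^{\Lambda k}$. Let $K$ be the closure of $E$.
\end{definition}

A digit differs from $(1,\dots,1)$ with probability at most $2d\delta$. A given block of $k$ digits therefore fails to be quiet with probability at most $2^k(2d\delta)^{\eta k}=3^{-(\Lambda+1)k}$. Summing over $n$ and $k$ gives
\begin{equation}\label{E:massK}
\nu(K)\ge1-\sum_{k\ge k_0}3^{-k}\ge\tfrac12 .
\end{equation}

\begin{lemma}[The choice of direction]\label{L:direction}
There is a unit vector $\xi$ such that, for all $x,y\in K$,
\begin{equation}\label{E:inverse}
|x-y|\le C\,t\log^\eps\bigl(3\sqrt d/t\bigr),\qquad\text{where }t=|\xi\cdot(x-y)|.
\end{equation}
The right side is understood to be $0$ when $t=0$.
\end{lemma}

\begin{proof}
Let $A_k$ consist of the points $\sum_{j=1}^ka_j3^{-j}$ with $a_1,\dots,a_k$ quiet, and put
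$$
V_k=\bigl\{z+u-u':z\in\{-1,0,1\}^d,\ u,u'\in A_k\bigr\}.
$$
Then $\#V_k\le3^{d+k/4}$. For a fixed vector $v$, the unit vectors $\xi$ with $|\xi\cdot v|<\gamma|v|$ occupy a proportion at most $C_d\gamma$ of the sphere. Since $\sum_k3^{k/4}3^{-k/2}<\infty$, there are $c_0>0$ and a unit vector $\xi$ with
\begin{equation}\label{E:xi}
|\xi\cdot v|\ge c_03^{-k/2}|v|\qquad(k\ge1,\ v\in V_k).
\end{equation}
Choose $k_1\ge k_0$ so that $c_03^{-k/2}(\frac13-\sqrt d\,3^{-k})-\sqrt d\,3^{-k}\ge3^{-k}$ for all $k\ge k_1$.

By continuity, it suffices to treat distinct $x,y\in E$. Take $n\ge0$ with $3^{-n-1}\le|x-y|_\infty<3^{-n}$, and let $k\ge k_1$ be least with $n<3^{\Lambda k}$. Then $3^k\le C(1+n)^\eps$. The integer parts of $3^nx$ and $3^ny$ differ by an element of $\{-1,0,1\}^d$, and the next $k$ digits of each form a quiet word. Hence some $v\in V_k$ satisfies
$$
|3^n(x-y)-v|\le\sqrt d\,3^{-k}.
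$$
In particular, $|v|\ge\frac13-\sqrt d\,3^{-k}$. By \eqref{E:xi} and the choice of $k_1$, we get $3^nt\ge3^{-k}$. Thus
$$
|x-y|\le\sqrt d\,3^{-n}\le\sqrt d\,3^kt\le Ct(1+n)^\eps .
$$
Finally, $t\le\sqrt d\,3^{-n}$ implies $1+n\le\log(3\sqrt d/t)$.
\end{proof}

Choose orthonormal coordinates whose first axis is $\xi$. By the lemma, $K$ is the graph of a continuous function $g$ on the compact set $P=\{\xi\cdot x:x\in K\}$. Let $J$ be the convex hull of $P$. It is a nondegenerate interval, since $\nu(K)>0$ and $\nu$ has no atoms. Extend $g$ to $J$ by linear interpolation across the components of $J\setminus P$, which we call \emph{gaps}. Let $\Gamma$ be the graph of the extension.

\begin{proposition}[The regularity of $\Gamma$]\label{P:regular}
The function $g:J\to\R^{d-1}$ is absolutely continuous and has modulus $C\omega$.
\end{proposition}

\begin{proof}
By \eqref{E:modulus} and \eqref{E:inverse}, $g|_P$ has modulus $C\omega$. Since $\omega(t)/t$ is nonincreasing, the same bound holds on the closure of each gap. Any subinterval of $J$ splits into at most three intervals, each of which either has both endpoints in $P$ or lies in the closure of a gap. So $g$ has modulus $3C\omega$.

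Taking $n=0$ in the definition of $E$, we see that for $k\ge k_0$ the set $K$ is covered by at most $3^{k/8}$ sets of diameter $\sqrt d\,3^{-k}$. Thus $\cH^1(K)=0$. Furthermore, there are at most $3^{k/8}$ gaps longer than $\sqrt d\,3^{-k}$, because their left endpoints lie in $P$ and are more than that distance apart. It follows that $\sum|I|^{1/2}<\infty$, where $I$ runs over the gaps.

By \eqref{E:inverse}, the segment of $\Gamma$ above a gap $I$ has length at most $C|I|^{1/2}$. Hence $(1+|g'|^2)^{1/2}$ is integrable on $J\setminus P$. The part of $\Gamma$ above $[s,t]$ is connected, so its $\cH^1$ measure is at least $|g(s)-g(t)|$. As $\cH^1(K)=0$, this reads
$$
|g(s)-g(t)|\le\int_{[s,t]\setminus P}(1+|g'|^2)^{1/2},
$$
which proves absolute continuity.
\end{proof}

By \eqref{E:massK}, $\nu(\Gamma)>0$. Map $J$ affinely onto $[0,1]$ and contract the other $d-1$ coordinates by a large constant. Since $\omega(\lambda t)\le\max(1,\lambda)\omega(t)$, the image of $\Gamma$ is the graph of an absolutely continuous function with modulus $\omega$. Invertible affine maps take doubling measures to doubling measures, so Theorem~\ref{T:graph}(a) follows.

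\subsection{The Graphs That Cannot Be Charged}

\begin{proof}[Proof of Theorem~\ref{T:graph}(b)]
Let $G$ be such a graph and let $\nu$ be doubling. Take $b=2$, write the constant in \eqref{E:kappa} as $\kappa=2^{-s}$, and fix $0<\eps<1/s$. As \eqref{E:modulus} fails, there are arbitrarily small $t$ with
$$
\omega(t)/t\le L:=\log^\eps(1/t).
$$
For such a $t$, choose an integer $k$ with $\sqrt d\,L+2<2^k\le2(\sqrt d\,L+2)$.

Let $Q$ be a cube with $\rho:=2^{-k}\ell(Q)\ge t$. Consider a column of $2^k$ subcubes of $Q$ of side $\rho$, stacked in the last coordinate direction. The last coordinates of two points of $G$ in this column differ by at most $\omega(\sqrt d\,\rho)\le\sqrt d\,L\rho$. So $G$ meets at most $\sqrt d\,L+2$ cubes of the column, and misses at least one. That cube has measure at least $\kappa^k\nu(Q)$.

Starting from a unit cube $Q_0$, we may apply this to all surviving cubes $N=\lfloor k^{-1}\log_2(1/t)\rfloor$ times in succession. Thus $G\cap Q_0$ is contained in a union of cubes of measure at most
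$$
(1-\kappa^k)^N\nu(Q_0)\le\exp(-N\kappa^k)\,\nu(Q_0).
$$
Here $\kappa^k\ge c\log^{-\eps s}(1/t)$ and $k\le C\log\log(1/t)$. Since $\eps s<1$, we have $N\kappa^k\to\infty$ as $t\to0$ through the admissible values.
\end{proof}

The case $\omega(t)=t$ includes the standard fact, used below, that doubling measures vanish on the faces of cubes.

\begin{remark}\label{R:constant}
For $0<\eps\le1$, let $D(\eps)$ be the infimum of $C_\nu$ over the doubling measures that charge the graph of some $f:[0,1]\to\R^{d-1}$ with a modulus that is $O(t\log^\eps(1/t))$ as $t\to0$. Then
$$
c_d/\eps\le\log D(\eps)\le C_d/\eps .
$$
Indeed, the last proof shows that such a graph is null if $\eps<1/s$, and one may take $s=C_d\log C_\nu$. For the upper bound, use the measure of \S\ref{S:graph} and omit the final contraction, so that only a similarity is applied. Triadic cubes of equal size with a common face have mass ratio at most $1/\delta$. The chain argument of Lemma~\ref{L:doubling} then gives $C_\nu\le\delta^{-C_d}$, and $\log(1/\delta)\le C_d/\eps$ by \eqref{E:delta}.
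\end{remark}

\subsection{The Parametrization}
We next build a measure-preserving map from $[0,1)^m$ to a unit cube. It becomes Lipschitz once thin collars are removed from its domain.

\begin{proof}[Proof of Theorem~\ref{T:density}(a)]
Take $b=2$, fix a unit cube $Q_0$, and normalize $\nu(Q_0)=1$. By \eqref{E:sum}, it suffices to show for each $M$ that the restriction of $\nu$ to
$$
A=\Bigl\{x\in Q_0:\sum_n\theta_n(x)^{1/m}\le M\Bigr\}
$$
is $m$-rectifiable.

We assign to each cube $Q\subseteq Q_0$ a half-open box $R_Q\subset\R^m$ of volume $\nu(Q)$. Put $R_{Q_0}=[0,1)^m$. Given $R_Q$, cut it perpendicularly to a longest side into $2^d$ boxes whose volumes are the masses of the children of $Q$. If that side has length $L$ and all sides of $R_Q$ lie in $[\kappa L,L]$, then by \eqref{E:kappa} so do all sides of the new boxes. By induction, the shortest side of any $R_Q$ is at least $\kappa$ times the longest, and hence at least $\kappa\nu(Q)^{1/m}$. For $\lambda>0$, the collar
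$$
Z_Q=\{t\in R_Q:\dist(t,\partial R_Q)<\lambda\ell(Q)\}
$$
therefore has volume at most $2m\lambda\kappa^{-1}\theta(Q)^{1/m}\nu(Q)$.

Let $\cT$ consist of the cubes $Q\subseteq Q_0$ for which the sum of $\theta^{1/m}$ over $Q$ and its ancestors is at most $M$. Then $\sum_{Q\in\cT}\theta(Q)^{1/m}\mathbf 1_Q\le M$ everywhere. Integrating against $\nu$, we find that $Z=\bigcup_{Q\in\cT}Z_Q$ satisfies
\begin{equation}\label{E:collars}
|Z|\le2m\lambda M/\kappa .
\end{equation}

For $t\in[0,1)^m$, the cubes $Q$ with $t\in R_Q$ form a nested sequence, the \emph{branch} of $t$. Let $\Phi(t)$ be the common point of their closures. The map $\Phi$ is a uniform limit of step functions. It carries Lebesgue measure to $\nu|_{Q_0}$, as one sees by testing against continuous functions and using $|R_Q|=\nu(Q)$.

Let $G$ be the set of $t\notin Z$ whose branch lies in $\cT$. Suppose that $s,t\in G$ have different branches. Let $Q$ be the last cube common to both, and $Q'$ its child on the branch of $t$. Then $s\notin R_{Q'}$ and $t\in R_{Q'}\setminus Z_{Q'}$, so
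$$
|s-t|\ge\tfrac12\lambda\ell(Q),\quad\text{while}\quad|\Phi(s)-\Phi(t)|\le\sqrt d\,\ell(Q).
$$
Points with the same branch have the same image. Thus $\Phi|_G$ is Lipschitz. Extend it, coordinate by coordinate, to a Lipschitz map on $[0,1]^m$, and let $\Sigma$ be the image of the extension.

For almost every $t$, the point $\Phi(t)$ lies on no face of a cube, so the branch of $t$ is $(Q_n(\Phi(t)))_{n\ge0}$. If in addition $\Phi(t)\in A$ and $t\notin Z$, then $t\in G$ and $\Phi(t)\in\Sigma$. Hence
$$
\nu(A\setminus\Sigma)=|\Phi^{-1}(A\setminus\Sigma)|\le|Z|.
$$
Letting $\lambda\to0$ along a sequence in \eqref{E:collars} completes the proof.
\end{proof}

\subsection{The Measure}\label{S:measure}
We now construct a doubling measure for which $\theta_n$ follows a prescribed sequence. A cube that is too heavy will spread its mass among many children, and any other cube will concentrate its mass in one child.

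Put $d'=d-m+1\ge2$. Fix $b\ge8$ so large that
\begin{equation}\label{E:b}
(b-2)^{m+1}\ge2b^m .
\end{equation}
Since $(b-2)^{d'}\ge2b$, we may choose a set $S$ of $2b$ inner digits in $\{0,\dots,b-1\}^{d'}$. Fix one digit $a^*\in S$. Let $0<p<1$, and let $(\tau_n)_{n\ge0}$ be positive numbers with
\begin{equation}\label{E:tau}
\tfrac12\le\tau_{n+1}/\tau_n\le2\quad\text{and}\quad\sum_n\tau_n^p<\infty .
\end{equation}
Let $\delta>0$ be any number so small that
\begin{equation}\label{E:small}
\delta\le b^{-d'}\quad\text{and}\quad1+b^{d'}\delta^{1-p}\le2^p .
\end{equation}

\begin{definition}\label{D:mu}
Define $\mu$ on $\R^{d'}$ by giving unit cubes mass $1$ and continuing as follows. For a cube $Q$ of generation $n$, put
$$
Y(Q)=\frac{b^{-n}}{\tau_n\,\mu(Q)}.
$$
If $Y(Q)\le1$, each child with digit outside $S$ receives $\delta\mu(Q)$, and the other $2b$ children share the rest equally. If $Y(Q)>1$, each child with digit other than $a^*$ receives $\delta\mu(Q)$, and the remaining child receives the rest.

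Let $\nu$ be the product of Lebesgue measure on $\R^{m-1}$ with $\mu$. When $m=1$, this means $\nu=\mu$.
\end{definition}

As $\delta\le b^{-d'}$, every child receives a proportion at least $\delta$. By Lemma~\ref{L:doubling}, $\mu$ is doubling, and hence so is $\nu$.

\begin{proposition}[The density of $\nu$]\label{P:nu}
The measure $\nu$ is $m$-rectifiable. It satisfies $\theta_n(x)\ge c\tau_n$ for all $x$ and $n$, and $\sum_n\theta_n(x)^p<\infty$ for $\nu$-almost every $x$.
\end{proposition}

\begin{proof}
Write $x=(x',y)\in\R^{m-1}\times\R^{d'}$ and $Y_n(y)=Y(Q_n(y))$. Then
\begin{equation}\label{E:thetaY}
\theta_n(x)=\frac{b^{-n}}{\mu(Q_n(y))}=\tau_nY_n(y).
\end{equation}
If a child $Q'$ receives the proportion $w$ of $\mu(Q)$, then \eqref{E:tau} gives
\begin{equation}\label{E:step}
\frac{Y(Q)}{2bw}\le Y(Q')\le\frac{2Y(Q)}{bw}.
\end{equation}
When $Y(Q)\le1$, every proportion is at most $1/(2b)$, so $Y(Q')\ge Y(Q)$. When $Y(Q)>1$, we have $Y(Q')\ge1/(2b)$. By induction, $Y\ge\min\{1/\tau_0,1/(2b)\}$ on all cubes. This is the lower bound for $\theta_n$.

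Summing over the children of $Q$ and using \eqref{E:step},
$$
\sum w\,Y(Q')^p\le(2/b)^p\,Y(Q)^p\sum w^{1-p}.
$$
If $Y(Q)\le1$, the right side is at most $b^{d'}$. If $Y(Q)>1$, then $\sum w^{1-p}\le2^p$ by \eqref{E:small}, and the right side is at most $2^{-p}Y(Q)^p$ because $b\ge8$. So on every unit cube $Q_0\subset\R^{d'}$,
$$
\int_{Q_0}Y_{n+1}^p\,d\mu\le2^{-p}\int_{Q_0}Y_n^p\,d\mu+b^{d'}.
$$
These integrals are therefore bounded in $n$. By \eqref{E:tau} and \eqref{E:thetaY}, $\sum_n\theta_n^p<\infty$ almost everywhere.

Since $p<1$, it follows that $\sum_nb^{-n}/\mu(Q_n(y))<\infty$ for $\mu$-almost every $y$. By \eqref{E:sum} and the one-dimensional case of Theorem~\ref{T:density}(a), $\mu$ is carried by countably many rectifiable curves $\Gamma_i$. Then $\nu$ is carried by the sets $\R^{m-1}\times\Gamma_i$, so it is $m$-rectifiable.
\end{proof}

\subsection{The Gauge}
Condition (c) of Theorem~\ref{T:gauge} is necessary because, for a doubling measure, boundedness of $\theta_n$ improves to summability with an exponent below one. For $m=p=1$, compare the discussion of \cite{AM} in \cite[\S1]{BS2}.

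\begin{lemma}[The gain in the exponent]\label{L:gain}
Let $\nu$ be any doubling measure on $\R^d$ and take $b=2$. There is $p=p(C_\nu,d)\in(0,1)$ such that $\sum_n\theta_n^p<\infty$ almost everywhere on $\{\sup_n\theta_n<\infty\}$. This set contains almost every point of any Lipschitz image of $[0,1]^m$.
\end{lemma}

\begin{proof}
Choose $p\in(0,1)$ with $\kappa^{1-p}\ge\frac34$, and put
$$
W(Q)=\theta(Q)^p\nu(Q)=\ell(Q)^{mp}\nu(Q)^{1-p}.
$$
By \eqref{E:kappa} and $m\le d-1$, the children $Q'$ of $Q$ satisfy
\begin{equation}\label{E:growth}
\sum W(Q')\ge2^{d-mp}\kappa^{1-p}\,W(Q)\ge\tfrac32W(Q).
\end{equation}
Fix a unit cube $Q_0$ and numbers $M,N$. Let $\cT$ consist of the cubes $Q\subseteq Q_0$ of generation at most $N$ such that $\theta\le M$ for $Q$ and all its ancestors. Those children of members of $\cT$ that are not in $\cT$ are pairwise disjoint, and they have $\theta\le M/\kappa$. Summing \eqref{E:growth} over $\cT$ thus gives
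$$
\tfrac32\sum_{Q\in\cT}W(Q)\le\sum_{Q\in\cT}W(Q)+(M/\kappa)^p\nu(Q_0).
$$
Rearranging and letting $N\to\infty$, we obtain
$$
\int_{Q_0\cap\{\sup_n\theta_n\le M\}}\sum_n\theta_n^p\,d\nu\le2(M/\kappa)^p\nu(Q_0).
$$
This proves the first assertion.

The second is known \cite[Lemma~2.7]{BS1}, and we recall the reason. Let $f$ be Lipschitz on $[0,1]^m$, and let $Z$ be the set of points of its image where $\sup_n\theta_n=\infty$. On $Z$ we have $\liminf_{r\to0}\nu(B(x,r))/r^m=0$. Given $\gamma>0$, the $5r$-covering lemma provides disjoint balls $B(x_i,r_i)$ with $x_i\in Z$ and $r_i\le1$, such that the balls $B(x_i,5r_i)$ cover $Z$ and have measure at most $\gamma r_i^m$. The sets $f^{-1}(B(x_i,r_i))$ are disjoint and have volume at least $cr_i^m$, where $c$ depends only on $f$ and $m$. So $\nu(Z)\le\gamma/c$, and we let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gauge}]
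A set of diameter $r$ lies in a closed ball of radius $r$, so (b) implies (a).

Assume (a), take $b=2$, and put
$$
Z=\Bigl\{x:\sup_n\frac{\nu(Q_n(x))}{h(\sqrt d\,2^{-n})}=\infty\Bigr\}.
$$
Let $Q_0$ be a unit cube. For any $M$ and $N$, the set $Z\cap Q_0$ is covered by the maximal cubes $Q\subseteq Q_0$ of generation at least $N$ with $h(\diam Q)\le\nu(Q)/M$. These are disjoint, so $\sum h(\diam Q)\le\nu(Q_0)/M$. Hence $\cH^h(Z)=0$, and so $\nu(Z)=0$. By Lemma~\ref{L:gain}, there are $p\in(0,1)$ and a point $x\notin Z$ with $\sum_n\theta_n(x)^p<\infty$. Therefore
$$
\sum_n\Bigl(\frac{2^{-nm}}{h(\sqrt d\,2^{-n})}\Bigr)^p<\infty.
$$
As $h$ is increasing, this gives (c).

Now assume (c). Take $b$ as in \S\ref{S:measure} and put $\sigma_n=b^{-nm}/h(b^{-n})$. Monotonicity of $h$ gives $\sum_n\sigma_n^p<\infty$. The numbers
$$
\tau_n=\sup_{j\ge0}2^{-|n-j|}\sigma_j
$$
satisfy $\tau_n\ge\sigma_n$. They also satisfy \eqref{E:tau}, since $\tau_n^p\le\sum_j2^{-p|n-j|}\sigma_j^p$. Proposition~\ref{P:nu} supplies an $m$-rectifiable doubling measure with $\nu(Q)\le Ch(\ell(Q))$ for every cube $Q$. If $0<r\le1$ and $b^{-n}\le r<b^{-n+1}$, then $B(x,r)$ meets boundedly many cubes of generation $n$. So $\nu(B(x,r))\le Ch(r)$, and a constant multiple of $\nu$ satisfies (b).
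\end{proof}

\subsection{The Rearranged Measure}
It remains to prove Theorem~\ref{T:density}(b). By \eqref{E:sum}, we may assume that $1/m<p<1$. Choose $\alpha$ with $1/p<\alpha<m$, and set
$$
\eps=1-\alpha/m>0,\qquad\tau_n=(n+2m)^{-\alpha}.
$$
Then \eqref{E:tau} holds. Let $\nu$ be the $m$-rectifiable measure of Definition~\ref{D:mu}, with $\delta$ satisfying both \eqref{E:small} and
\begin{equation}\label{E:smaller}
b^d\delta\le b^{-2/\eps}.
\end{equation}

Under $\nu$, each child of a cube in $\R^d$ receives a proportion at least $\delta'=b^{1-m}\delta$. The proportion is exactly $\delta'$ unless the digit lies in
$$
H=\{0,\dots,b-1\}^{m-1}\times S .
$$
By \eqref{E:b}, $\#H=2b^m\le(b-2)^d$. So some permutation $\pi$ of $\{0,\dots,b-1\}^d$ sends every member of $H$ to an inner digit. Fixing the unit cubes and applying $\pi$ to every digit gives a bijection $Q\mapsto\pi Q$ of the cubes that preserves generations and inclusions. Define
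$$
\tnu(\pi Q)=\nu(Q).
$$
By Lemma~\ref{L:doubling}, with $\delta'$ in place of $\delta$, this is a doubling measure.

Let $X$ be the set of $x$ such that $\pi(a_j(x))$ is inner for infinitely many $j$. It has full $\nu$-measure. On $X$, put
$$
Tx=\lfloor x\rfloor+\sum_{j\ge1}\pi(a_j(x))\,b^{-j}.
$$
Then $Q_n(Tx)=\pi Q_n(x)$ for all $n$. Hence $T$ is a Borel injection, $T_*\nu=\tnu$, and \eqref{E:same} holds for $r\le1$. For $r\ge1$, both measures give balls of radius $r$ mass comparable to $r^d$. By Proposition~\ref{P:nu}, we have $I_p(\tnu,x)<\infty$ and $\tnu(B(x,r))/r^m\to\infty$ for $\tnu$-almost every $x$. The same proposition gives
\begin{equation}\label{E:upper}
\tnu(Q)\le Cb^{-nm}n^\alpha\quad\text{for every cube $Q$ of generation $n\ge1$.}
\end{equation}

The rearrangement has moved most of the mass away from the faces of cubes. We show that a Lipschitz parametrization has no room for the resulting separation. The tool is the Brunn--Minkowski inequality \cite{G}: for nonempty bounded open sets $U,V\subset\R^m$,
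$$
|U+V|^{1/m}\ge|U|^{1/m}+|V|^{1/m}.
$$

\begin{proposition}[The unrectifiability of $\tnu$]
The measure $\tnu$ is purely $m$-unrectifiable.
\end{proposition}

\begin{proof}
For $n\ge2$, let $k_n=\lceil\eps\log_bn\rceil$. On any unit cube, the $\tnu$-probability that $a_{n+1},\dots,a_{n+k_n}$ are all outer is at most $(b^d\delta')^{k_n}$. By \eqref{E:smaller}, this is at most $n^{-2}$. If one of these digits of $x$ is inner, then $x$ is at distance at least $b^{-n-k_n}$ from the complement of $Q_n(x)$. By the Borel--Cantelli lemma, for $\tnu$-almost every $x$ there is $N\ge2$ such that
\begin{equation}\label{E:separated}
\dist\bigl(x,\R^d\setminus Q_n(x)\bigr)\ge b^{-n-1}n^{-\eps}\qquad(n\ge N).
\end{equation}

Suppose that $\tnu$ charges the image of an $L$-Lipschitz map $f:[0,1]^m\to\R^d$, with $L>0$. That image then contains a Borel set $F$ of positive measure on which \eqref{E:separated} holds with a single $N$. Call a cube $Q$ \emph{occupied} if $\tnu(F\cap Q)>0$. Each generation has a finite, nonzero number of occupied cubes.

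Put $\rho_n=b^{-n-1}n^{-\eps}/(2L)$. For an occupied cube $Q$ of generation $n\ge N$, let
$$
U_Q=\bigl\{t\in\R^m:\dist\bigl(t,f^{-1}(F\cap Q)\bigr)<\rho_n\bigr\}.
$$
These sets are nonempty, bounded, and open. By \eqref{E:separated}, the sets $f^{-1}(F\cap Q)$ of generation $n$ are at least $2\rho_n$ apart, so the $U_Q$ of any one generation are disjoint. Since $\rho_{n+1}\le\rho_n/2$, the set $U_Q$ contains the open $\rho_n/2$-neighborhood of $\bigcup U_{Q'}$, where $Q'$ runs over the occupied children of $Q$. The Brunn--Minkowski inequality yields
\begin{equation}\label{E:BM}
|U_Q|^{1/m}\ge\Bigl(\sum|U_{Q'}|\Bigr)^{1/m}+c\rho_n .
\end{equation}

Let $u_n$ be the minimum of $(|U_Q|/\tnu(F\cap Q))^{1/m}$ over the occupied cubes of generation $n$. Thus $0<u_n<\infty$, and the sum in \eqref{E:BM} is at least $u_{n+1}^m\tnu(F\cap Q)$. Divide \eqref{E:BM} by $\tnu(F\cap Q)^{1/m}$ and apply \eqref{E:upper} to the last term. Taking the minimum over $Q$, we find
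$$
u_n\ge u_{n+1}+c\,n^{-\eps-\alpha/m}=u_{n+1}+\frac cn\qquad(n\ge N).
$$
The harmonic series diverges, so this contradicts $u_N<\infty$.
\end{proof}

This completes the proof of Theorem~\ref{T:density}.

We end by returning to the measure of Garnett, Killip, and Schul. In \S\ref{S:graph}, neither $\delta$ nor $\xi$ depends on $k_0$. Letting $k_0\to\infty$ in \eqref{E:massK} and using periodicity, we see that for this $\delta$ the entire measure is carried by countably many rectifiable graphs over a single line, each with modulus $O(t\log^\eps(1/t))$.

\end{document}
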